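\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Car}{\mathcal{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Kb}{\bar{K}}
\newcommand{\KK}{\mathbf{K}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\MM}{\mathbf{M}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\AS}{\operatorname{AS}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\sep}{{\rm sep}}
\newcommand{\alg}{{\rm alg}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title{Fierce $p$-extensions of $p$-adic fields and $p$-curvature}
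\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We consider fierce Galois extensions, with an arbitrary finite $p$-group $G$,
  of a complete discretely valued field of characteristic zero whose residue
  field has a finite $p$-basis. The differential forms attached to the
  ramification breaks are read in a graded restricted Lie algebra associated to
  $G$. We show that the forms at the breaks $\leq p/(p-1)$ add up to an
  integrable connection, and that the forms at all larger breaks are given by
  the $p$-curvature of this connection and its iterated $p$th powers. If the
  residue field is the function field of a curve, we determine exactly which
  connections occur. For cyclic groups this recovers the classification of
  Wewers.
\end{abstract}

\section{Introduction}

\subsection{A result on fierce cyclic extensions}

Let $K$ be a field of characteristic zero, complete for a discrete valuation
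$v$, with an imperfect residue field $\Kb$ of characteristic $p$. Let $v(p)=1$.
A finite Galois extension $L/K$ is \emph{fierce} if its residue extension is
purely inseparable of degree $[L:K]$. Its group $G$ is then a $p$-group. By Epp's
theorem \cite{Epp}, every finite Galois extension becomes fierce after a
constant and an unramified extension of $K$. Fierce extensions arise whenever a
Galois cover of $p$-adic varieties has inseparable reduction.

Each break $\delta$ of the upper numbering filtration $(G^\delta)$ carries a
differential form. For cyclic $G$ this is Kato's refined Swan conductor, and
Wewers has determined all the possibilities. To state his result we put
\[
   r:=\frac{p}{p-1},\qquad \psi(\delta):=p^j(\delta-j),
\]
where $j\geq 0$ is the least integer with $\delta-j\leq r$. The function $\psi$
is an increasing bijection of $\QQ_{>0}$. It is the identity on $(0,r]$, and for
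$j\geq1$ it maps $(r+j-1,r+j]$ onto $(p^{j-1}r,p^jr]$. We write $\Car$ for the
Cartier operator.

\begin{thm}[\cite{We}, Theorems 4.3 and 4.6] \label{intro1}
  Assume $[\Kb:\Kb^p]=p$ and $H^1(\Kb,\ZZ/p\ZZ)\neq0$. Let
  $\delta_1,\ldots,\delta_n\in\QQ_{>0}$ and let $\omega_1,\ldots,\omega_n$ be
  nonzero forms. Put $u_0:=0$ and $u_i:=\psi(\delta_i)$. Put
  $\omega_i':=\omega_{i-1}$ if $u_i=pu_{i-1}$, and $\omega_i':=0$ otherwise. Up
  to constant extension, the pairs $(\delta_i,\omega_i)$ come from a fierce
  cyclic extension of degree $p^n$ if and only if $u_i\geq pu_{i-1}$ for all $i$
  and
  \[
    \Car\omega_i=\omega_i'\ \ (u_i<r),\qquad
    \Car\omega_i=\omega_i+\omega_i'\ \ (u_i=r),\qquad
    \omega_i=-\omega_i'\ \ (u_i>r).
  \]
\end{thm}

This theorem is used in the work of Obus and Wewers on the Oort conjecture
\cite{OW}. Our aim is to find the corresponding law for all finite $p$-groups and
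all residue fields with a finite $p$-basis. The three relations above turn out to
be the commutative case of a statement about $p$-curvature.

\subsection{Filtered $p$-groups}

If $G$ is not abelian, $[G^\delta,G^\epsilon]$ need not lie in
$G^{\delta+\epsilon}$, so the commutator does not define a graded Lie algebra. We
therefore enlarge the ramification groups. A \emph{$p$-filtration} of $G$ is a
decreasing filtration $(G_u)_{u>0}$ with
\[
      [G_u,G_{u'}]\subset G_{u+u'},\qquad G_u^{\,p}\subset G_{pu}.
\]
(Lower indices never refer to the lower numbering in this paper.) Its graded
object $\g=\bigoplus_u\g_u$ is a restricted Lie algebra over $\FF_p$ with $|G|$
elements. There is a smallest $p$-filtration with $G^\delta\subset G_\delta$ for
$\delta\leq r$. We call it the \emph{canonical filtration} of $L/K$.

\subsection{Ramification data for fierce $p$-extensions}

Assume that $[\Kb:\Kb^p]<\infty$. As in \cite{We}, we work up to finite constant
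extensions of $K$. Below, $\varphi$ raises the coefficients of a $\g$-valued
function to the $p$th power.

\begin{thm} \label{intro2}
  Let $L/K$ be a fierce Galois extension, and give $G$ the canonical filtration.
  Then $G^\delta\subset G_{\psi(\delta)}$ for all $\delta>0$. Let $\omega_u$ be
  the image in $\g_u$ of the form attached to $\delta=\psi^{-1}(u)$. The
  connection
  \[
       \nabla:=d+\sum_{u\leq r}\omega_u
  \]
  is integrable. For every derivation $D$, its $p$-curvature $\Psi$ satisfies
  \begin{equation} \label{introeq1}
     \Psi(D)_u=0\quad(u<r),\qquad \Psi(D)_r=-\varphi(\omega_r(D)).
  \end{equation}
  The remaining forms are determined by $\nabla$: for $j\geq1$ and
  $p^{j-1}r<u\leq p^jr$,
  \begin{equation} \label{introeq2}
     \varphi^j(\omega_u(D))=(-1)^j\big(\Psi(D)^{p^{j-1}}\big)_u .
  \end{equation}

  Conversely, let $\Kb$ be the function field of a curve over a perfect field,
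  and let $G$ be any finite $p$-group with a $p$-filtration. Every connection
  $\nabla$ of the above shape which satisfies \eqref{introeq1}, and whose
  coefficients generate $\g$, comes from a fierce $G$-extension.
\end{thm}

The full statements are Theorems \ref{thm1} and \ref{thm2}. For abelian $G$ they
give a complete classification of breaks and forms over every residue field with
a finite $p$-basis (Corollary \ref{abcor}), which contains Theorem \ref{intro1}.
For $p$-group covers of the projective line whose branch points stay distinct
modulo the maximal ideal, $\nabla$ is the Knizhnik--Zamolodchikov connection
(Example \ref{KZ}).

Two limitations should be pointed out. First, for non-abelian $G$ the image of
$G^\delta$ in $\g_{\psi(\delta)}$ may be a proper subspace. The connection always
determines this image. When the image is everything for all $\delta$, the
connection determines the whole ramification filtration; otherwise we only bound
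the remaining breaks. Second, the converse statement fails for residue fields of
dimension at least three (Remark \ref{counter}).

For abelian characters, relations between the conductors of $\chi$ and $p\chi$ over
general residue fields are found in \cite{Hy} and \cite{BN}. Numerical
ramification data of non-abelian covers of the $p$-adic disc are studied in
\cite{BW}. The closest non-abelian work is that of Abrashkin on local fields with
finite residue field. He describes ramification groups in nilpotency class $<p$ by
means of a connection on a $\varphi$-module, and passes to characteristic zero
through an automorphism of a field of norms (\cite{Ab1}, \cite{Ab2}; see also
\cite{Im}). Both ideas are used here. We need no restriction on the class, because
we work in the group algebra, with a lattice modelled on Larson's orders
\cite{Lar}. Our \emph{frames} are a variant, with rational weights, of Wach
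modules and of the $q$-connections of \cite{MT}. Upper bounds for breaks of the
shape $\psi^{-1}(\text{weight})$ are known for torsion semistable and crystalline
representations (\cite{CL}, \cite{Co}). To our knowledge, the equations
\eqref{introeq1} and \eqref{introeq2} and the existence theorem are new for
non-abelian groups.

\section{Preliminaries} \label{prelim}

We fix the notation for fields, tilts and filtered groups.

\subsection{}

Let $K$ be as in the introduction, with $[\Kb:\Kb^p]=p^d$ and $1\leq d<\infty$.
Let $F$ be the largest perfect subfield of $\Kb$. The \emph{field of constants}
$k$ is the algebraic closure of $W(F)[1/p]$ in $K$, and a \emph{constant
extension} is one of the form $Kk'$ with $k'/k$ algebraic. We assume
$v(K^\times)=v(k^\times)$. By Epp's theorem this holds after a finite constant
extension; see \cite{We}, \S2.

Choose $x_1,\ldots,x_d\in\OO_K$ lifting a $p$-basis of $\Kb$, and a Cohen ring
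$\OO_0\subset\OO_K$ containing them. Then $\OO_K=\OO_0\otimes_{W(F)}\OO_k$. Let
\[
     C\subset\KK\subset\CC
\]
be the completions of $k^\alg$, $Kk^\alg$ and $K^\alg$. We have
$\OO_\KK/p=\Kb\otimes_F\OO_C/p$. The residue field of $\KK$ is
$\kappa:=\Kb F^\alg$. Its derivations $\theta_i:=x_i\,\partial/\partial x_i$
commute and satisfy $\theta_i^p=\theta_i$.

Let $\Pi$ be the absolute Galois group of $\KK$. By Krasner's lemma, a finite
Galois extension of $\KK$ descends to a finite constant extension of $K$. A
fierce $G$-extension of $K$ gives a surjection $\Pi\to G$. All homomorphisms
from Galois groups are continuous. We write $a\approx b$ if $v(a-b)>v(a)$.

\subsection{} \label{tilt}

We use the tilting equivalence for perfectoid fields (\cite{Sch}, \S3). It
preserves value groups, residue fields and absolute Galois groups. Fix
$q=(1,\zeta_p,\zeta_{p^2},\ldots)\in C^\flat$. Since $v(q-1)=r$, there is a
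homomorphism $\QQ\to(C^\flat)^\times$, $s\mapsto t^s$, with $v(t^s)=s$ and
$t^r=q-1$. Put $\pi_s:=(t^s)^\sharp\in C$. Then
\begin{equation} \label{pieq}
   \pi_{1/(p-1)}=\lim_n\,(\zeta_{p^{n+1}}-1)^{p^n}\approx\zeta_p-1,
   \qquad \pi_1\approx-p.
\end{equation}
The \emph{leading coefficient} of a nonzero element $a$ of a valued extension of
$C^\flat$ is the residue class of $a/t^{v(a)}$.

Choose compatible roots $x_i^{1/p^n}$, and let $\KK_\infty$ be the completion of
the extension of $\KK$ which they generate. Its Galois group is
$\Gamma\cong\ZZ_p^d$. It has a basis $\gamma_1,\ldots,\gamma_d$, where $\gamma_i$
multiplies $x_i^{1/p^n}$ by $\zeta_{p^n}$ and fixes the roots of the other
variables. Put $H:=\ker(\Pi\to\Gamma)$.

We have $\OO_{\KK_\infty}/p=\Kb^{\rm perf}\otimes_F\OO_C/p$. So $\KK_\infty$ is
perfectoid, and the valuation ring of its tilt is the completion of
$\Kb^{\rm perf}\otimes_F\OO_{C^\flat}$. Let $\OO_E$ be the completion of the
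subring $\Kb\otimes_F\OO_{C^\flat}$, and let $E$ be its fraction field. The field
$E$ is complete with residue field $\kappa$, and its perfection is dense in
$\KK_\infty^\flat$. Hence
\[
      H=\Gal(E^\sep/E),\qquad E^\sep\subset\CC^\flat .
\]
The element $x_i\in\Kb\subset E$ is the sequence $(x_i^{1/p^n})_n$. The $\theta_i$
extend to continuous $C^\flat$-linear derivations of $E$ preserving $\OO_E$.

\begin{lem} \label{taylor}
  Let $\MM\supset\CC$ be complete and algebraically closed. Let
  $\sigma:\CC\to\MM$ be a $C$-linear isometric embedding which is congruent to
  the inclusion on $\OO_K$ modulo $\pi_s$, for some $s>0$. Denote its tilt by
  $\sigma$ as well, and write $\sigma(x_i)=x_i(1+y_i)$ in $\MM^\flat$. Then
  $v(y_i)>0$, and for $a\in E$
  \[
     v\Big(\sigma(a)-a-\sum_iy_i\,\theta_i(a)\Big)\geq v(a)+2\min_iv(y_i).
  \]
  Moreover, $\Pi$ preserves $E$.
\end{lem}

\begin{proof}
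We may assume $s\leq1$. Then $\sigma(a)\equiv a\bmod t^s$ for $a\in\Kb$, and in
particular $v(y_i)>0$. By linearity and continuity it suffices to treat $a\in\Kb$.
Write $a=\sum_\nu a_\nu^{p^n}x^\nu$ with $a_\nu\in\Kb$ and multi-indices $\nu$.
Then
\[
    \sigma(a)\equiv\sum_\nu a_\nu^{p^n}x^\nu(1+y)^\nu \pmod{t^{p^ns}}.
\]
Letting $n\to\infty$ gives the estimate. If $\sigma\in\Pi$, then
$1+y_i\in q^{\ZZ_p}$ and the right hand side lies in $E$.
\end{proof}

In particular $v(\gamma a-a)\geq v(a)+r$ for all $\gamma\in\Gamma$, and
\begin{equation} \label{gammaeq}
    v\big(\gamma_i^{p^j}a-a-t^{p^jr}\theta_i(a)\big)\geq v(a)+2p^jr.
\end{equation}

\begin{lem} \label{reduce}
  Let $h\in E$ and $s>0$, with $v(h)<-s$. There is $b\in E$ with
  $v(b)\geq v(h)/p$ such that $h':=h+b^p-b$ has one of the following properties:
  $v(h')\geq-s$, or the leading coefficient of $h'$ is not in $\kappa^p$.
\end{lem}

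\begin{proof}
The $x^\nu$ with $0\leq\nu_i<p$ form a basis of $\OO_E$ over $\OO_E^p$. Write
$h=h_0^p+h_1$, where $h_1$ collects the terms with $\nu\neq0$, and replace $h$ by
$h_0+h_1$. If $v(h_1)<v(h_0)$, the new leading coefficient is not a $p$th power.
Otherwise the new valuation is at least $v(h)/p$, and we repeat. This stops after
finitely many steps.
\end{proof}

\subsection{} \label{groups}

A $p$-filtration of a finite $p$-group $G$ is always understood to be of the form
$G_u=\{g\mid w(g)\geq u\}$, with $w(g)\in\QQ_{>0}$ for $g\neq1$. Put
$G_{u+}:=\{g\mid w(g)>u\}$ and $\g_u:=G_u/G_{u+}$. Commutators and $p$th powers
make $\g=\bigoplus\g_u$ a restricted Lie algebra \cite{Laz}.

A \emph{filtered algebra} is a finite associative $\FF_p$-algebra
$R=\FF_p\oplus I$ with subspaces $R_u=\{a\mid w(a)\geq u\}$ such that
$R_uR_{u'}\subset R_{u+u'}$ and $R_{0+}=I$. Here $w(a)\in\QQ_{\geq0}$ for
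$a\neq0$; we call it the \emph{weight} of $a$. The ideal $I$ is nilpotent, and
$(1+R_u)$ is a $p$-filtration of $1+I$.

Given a $p$-filtration of $G$, let $\FF_p[G]_u$ be spanned by the products
$(g_1-1)\cdots(g_m-1)$ with $\sum w(g_i)\geq u$. The map $g\mapsto g-1$ induces a
surjection from the restricted enveloping algebra $U(\g)$ onto $\gr\FF_p[G]$. Both
have dimension $|G|$. This gives the theorem of Jennings and Lazard:
\begin{equation} \label{jennings}
     U(\g)=\gr\FF_p[G],\qquad G\cap(1+\FF_p[G]_u)=G_u.
\end{equation}

Unadorned tensor products are over $\FF_p$. If $A$ is a ring of characteristic $p$
and $N$ an $\FF_p$-vector space, $\varphi$ denotes the Frobenius of the first
factor of $A\otimes N$. For $\alpha\in W\otimes N$ we write $\gen{\alpha}$ for the
smallest subspace $N'\subset N$ with $\alpha\in W\otimes N'$.

\section{Ramification and characteristic forms} \label{ram}

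\subsection{}

Since the $x_i$ lift a $p$-basis, there is a unique continuous $\OO_k$-algebra
homomorphism $\iota:\OO_K\to\OO_K[[Z_1,\ldots,Z_d]]$ with
$\iota\equiv{\rm id}\bmod(Z)$ and $\iota(x_i)=x_i(1+Z_i)$. Let $M$ be the
completion of $\CC(z_1,\ldots,z_d)$ for the Gauss valuation. Let $\MM$ be its
completed algebraic closure and $\Pi_M$ its absolute Galois group. For
$\delta\in\QQ_{>0}$, the substitution $Z_i=\pi_\delta z_i$ gives a $C$-linear
isometric embedding
\[
     \iota_\delta:\KK\to\CC\gen{z_1,\ldots,z_d}\subset M.
\]
Extend it to $\iota_\delta:\CC\to\MM$. For $g\in\Pi_M$ define $g'\in\Pi$ by
$g\iota_\delta=\iota_\delta g'$. For a homomorphism $\rho$ from $\Pi$ to a finite
group we put
\[
       \rho_\delta(g):=\rho(g').
\]
Another extension of $\iota_\delta$ changes $\rho_\delta$ by a conjugation.

Let $L/K$ be a fierce Galois extension and $\rho:\Pi\to G$ the associated
surjection. Let $(G^\delta)$ be the ramification filtration of Abbes and Saito
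\cite{AS1}, scaled so that $v(p)=1$. It is left continuous, has rational breaks and
is compatible with quotients, and $G^\delta=G$ for small $\delta$. The logarithmic
filtration is the same, because $e_{L/K}=1$. For $d=1$ it is the filtration used
in \cite{We}. See \cite{KS}, \S4, for these two facts.

\begin{prop}[Abbes--Saito] \label{ASprop}
  The image of $\rho_\delta$ lies in $G^\delta$ and maps onto
  $G^\delta/G^{\delta+}$.
\end{prop}

\begin{proof}
Put $B:=\OO_K[[Z]]\otimes_{\iota,\OO_K}\OO_L$. It is finite and flat over
$\OO_K[[Z]]$, and $B/(Z)=\OO_L$. The ring $\OO_L$ is formally smooth over $\OO_k$,
as $F$ is perfect and $v(L^\times)=v(k^\times)$. Since $B$ is formally \'etale over
$\OO_K\otimes_{\OO_k}\OO_L$, it is formally smooth over $\OO_K$. So $B\to\OO_L$ is
an embedding in the sense of \cite{AS2}, \S1.

Its $\delta$th tubular neighbourhood is the pullback $Y_\delta$ of $L$, along
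$\iota_\delta$, to the closed unit polydisc with coordinates $z_i$. By loc.\ cit.\
(see also \cite{KS}, \S4), $G^\delta$ is the stabilizer of a connected component of
$Y_\delta$. The reduction of a component of $Y_\delta/G^{\delta+}$ is a connected
\'etale $G^\delta/G^{\delta+}$-torsor over affine space. Restricting to the Gauss
point gives both claims.
\end{proof}

\subsection{}

Let $N$ be a finite $\FF_p$-vector space and $\alpha=\sum_i\alpha_i\dlog x_i$ a form
with $\alpha_i\in\kappa^\alg\otimes N$. Solve
\[
       \varphi(\eta)-\eta=\sum_iz_i\alpha_i
\]
over the residue field of $\MM$. Define $\AS(\alpha):\Pi_M\to N$ by
$g\mapsto g\eta-\eta$. A nonzero linear form in $z$ is not of the shape $b^p-b$.
Hence $\AS$ is injective, and the image of $\AS(\alpha)$ is $\gen{\alpha}$.

By Saito \cite{Sa}, the map $\Pi_M\to G^\delta/G^{\delta+}$ of Proposition
\ref{ASprop} is of this type. The form defining it is the \emph{characteristic
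form} at the break $\delta$. For a character it is Kato's refined Swan conductor
\cite{KS}. These two results identify the forms below with those of the
introduction. They are not needed in the proofs of Theorems \ref{thm1} and
\ref{thm2}.

\begin{lem} \label{kummer}
  Let $h\in\OO_\KK^\times$ and $0<u\leq r$. Put $a:=h$ and $\alpha:=\dlog\bar h$
  if $u=r$. Put $a:=1+\pi_{r-u}h$ and $\alpha:=d\bar h$ if $u<r$. Let
  $\chi:\Pi\to\FF_p$ be the Kummer character of $a$. Then $\chi_\delta=0$ for
  $\delta>u$, and $\chi_u=\AS(\alpha)$.
\end{lem}

\begin{proof}
As $a$ is a $p$th power in $\CC\subset M$, the character $\chi_\delta$ is the Kummer
character of $\iota_\delta(a)/a=1+\pi_{r+\delta-u}\ell$. Here $\ell\in\OO_M$ reduces
to $\sum z_i\alpha(\theta_i)$. For $\delta>u$ this is a $p$th power. For $\delta=u$,
write a $p$th root as $1+\pi_{1/(p-1)}\eta$. By \eqref{pieq} we get
$\bar\eta^p-\bar\eta=\bar\ell$, and multiplying the root by $\zeta_p$ adds $1$ to
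$\bar\eta$.
\end{proof}

\section{$p$-extensions and ramification data} \label{main}

Let $G$ be a finite $p$-group with a $p$-filtration. A form
$\omega\in\Omega^1_\kappa\otimes\g$ defines a connection $\nabla=d+\omega$ on
$\kappa\otimes U(\g)$, by left multiplication. Suppose that it is integrable. For a
derivation $D$ of $\kappa$, the \emph{$p$-curvature}
\[
       \Psi(D):=\nabla(D)^p-\nabla(D^p)
\]
is left multiplication by an element of $\kappa\otimes\g$, by Jacobson's formula.
It is $p$-linear in $D$, and its values commute (\cite{Ka}, \S5). A subscript $u$
denotes the component of degree $u$.

\begin{defn} \label{defs}
\begin{enumerate}
\item[(i)] A form $\omega=\sum_{u\leq r}\omega_u$, with
  $\omega_u\in\Omega^1_\kappa\otimes\g_u$, is \emph{admissible} if $d+\omega$ is
  integrable and, for all $D$,
  \[
      \Psi(D)_u=0\quad(u<r),\qquad\Psi(D)_r=-\varphi(\omega_r(D)).
  \]
\item[(ii)] A \emph{ramification datum} on $G$ consists of a $p$-filtration and
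  an admissible form $\omega$ such that the spaces $\gen{\omega_u}$, $u\leq r$,
  generate the restricted Lie algebra $\g$.
\item[(iii)] A homomorphism $\rho:\Pi\to G$ is \emph{bounded} if $\rho_\delta$
  takes values in $G_\delta$ for all $\delta\leq r$.
\end{enumerate}
\end{defn}

Our first main theorem holds for every $p$-filtration which bounds $\rho$.

\begin{thm} \label{thm1}
  Let $\rho:\Pi\to G$ be bounded.
  \begin{enumerate}
  \item[(i)] Let $\delta>0$ and $u:=\psi(\delta)$. Then $\rho_\delta$ takes values
    in $G_u$, and the induced map $\Pi_M\to\g_u$ is $\AS(\omega_u)$ for a unique
    form $\omega_u$.
  \item[(ii)] The form $\omega(\rho):=\sum_{u\leq r}\omega_u$ lies in
    $\Omega^1_\kappa\otimes\g$ and is admissible.
  \item[(iii)] Let $\Psi$ be the $p$-curvature of $d+\omega(\rho)$. For $j\geq1$ and
    $p^{j-1}r<u\leq p^jr$,
    \[
        \varphi^j(\omega_u(D))=(-1)^j\big(\Psi(D)^{p^{j-1}}\big)_u.
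    \]
    In particular, $\omega_u$ is defined over $\kappa^{1/p^j}$.
  \end{enumerate}
\end{thm}

Suppose that $\rho$ comes from a fierce extension $L/K$. By Proposition
\ref{ASprop}, $G^\delta$ is generated by the images of the $\rho_{\delta'}$ with
$\delta'\geq\delta$. This gives the first assertion of the next corollary. The
second follows by descending induction on the jumps.

\begin{cor} \label{filcor}
  If $\rho$ comes from a fierce extension and is bounded, then
  $G^\delta\subset G_{\psi(\delta)}$, with image $\gen{\omega_{\psi(\delta)}}$ in
  $\g_{\psi(\delta)}$. We have $G^\delta=G_{\psi(\delta)}$ for all $\delta$ if and
  only if $\gen{\omega_u}=\g_u$ for all $u$.
\end{cor}

We can now attach a ramification datum to $L/K$. Let $J_u\subset\FF_p[G]$ be
spanned by the products $(g_1-1)\cdots(g_m-1)$ with $g_i\in G^{\delta_i}$,
$\delta_i\leq r$ and $\sum\delta_i\geq u$. The \emph{canonical filtration} is
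$G_u:=G\cap(1+J_u)$. It is a $p$-filtration with $\FF_p[G]_u=J_u$, and $\rho$ is
bounded for it. By \eqref{jennings} it is the smallest $p$-filtration with
$G^\delta\subset G_\delta$ for $\delta\leq r$.

By construction, the images of the $G^\delta$ with $\delta\leq r$ generate the
algebra $\gr\FF_p[G]=U(\g)$. By the Poincar\'e--Birkhoff--Witt theorem they
generate $\g$. So the canonical filtration and $\omega(\rho)$ form a ramification
datum, which we call \emph{the ramification datum of $L/K$}.

The second main theorem is the converse.

\begin{thm} \label{thm2}
  Let $G$ be a finite $p$-group with a $p$-filtration. Assume one of the
  following:
  \begin{enumerate}
  \item[(a)] $\Kb$ is a function field in one variable over $F$;
  \item[(b)] $G$ is abelian;
  \item[(c)] $G_r=1$.
  \end{enumerate}
  Then every admissible form is $\omega(\rho)$ for some bounded $\rho:\Pi\to G$.
  Every ramification datum with the given filtration is the ramification datum of
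  a fierce $G$-extension of a finite constant extension of $K$.
\end{thm}

Together with Corollary \ref{filcor}, this reduces the following question, in Case
(a), to one about differential forms on the residue field: is a given
$p$-filtration, reindexed by $\psi$, the ramification filtration of a fierce
extension? For abelian groups the answer is explicit. Write $\omega^{[p]}$ for the
result of applying the $p$-map, which is then linear, to the factor $\g$.

\begin{cor} \label{abcor}
  Let $G$ be abelian and $d$ arbitrary. The canonical filtration of a fierce
  $G$-extension satisfies $G_{\psi(\delta)}=G^\delta$. The $\omega_u$ are closed
  forms in $\Omega^1_\kappa\otimes\g_u$ with $\gen{\omega_u}=\g_u$, and
  \[
    \Car\omega_u=\omega_{u/p}^{[p]}\ \ (u<r),\qquad
    \Car\omega_r=\omega_r+\omega_{r/p}^{[p]},\qquad
    \omega_u=-\omega_{u/p}^{[p]}\ \ (u>r).
  \]
  Conversely, every $p$-filtration with such a family of forms occurs over a
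  finite constant extension of $K$.
\end{cor}

\begin{proof}
Integrability now means $d\omega=0$. For a closed form $\eta$ we have Cartier's
formula
\begin{equation} \label{cartier}
    (\Car\eta)(D)^p=\eta(D^p)-D^{p-1}(\eta(D)).
\end{equation}
It gives $\Psi(D)=\varphi\big((\omega^{[p]}-\Car\omega)(D)\big)$. So parts (ii) and
(iii) of Theorem \ref{thm1} are equivalent to the displayed relations. These imply
$\gen{\omega_u}^{[p]}\subset\gen{\omega_{pu}}$. Hence $\bigoplus_u\gen{\omega_u}$ is
the restricted subalgebra generated by the $\gen{\omega_u}$ with $u\leq r$. Now use
Corollary \ref{filcor} and Theorem \ref{thm2}.
\end{proof}

\begin{exa} \label{KZ}
  Let $K$ be the completion of $k(x)$ for the Gauss valuation. Consider a
  connected Galois cover of $\mathbb{P}^1_C$ with $p$-group $G$, branched at most
  at $\infty$ and at points $a_i\in\OO_C$ with distinct residues. Let $D_m(G)$ be
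  the Zassenhaus series and put $G_u:=D_{\lceil u/r\rceil}(G)$. The resulting
  $\rho:\Pi\to G$ is bounded, because $G_r=G$.

  There are generators $X_i$ of $\g_r=G/G^p[G,G]$ such that each character
  $\chi:G\to\FF_p$ is the Kummer character of $\prod(x-a_i)^{\chi(X_i)}$. By Lemma
  \ref{kummer},
  \[
       \nabla=d+\sum_iX_i\,\frac{dx}{x-\bar a_i}.
  \]
  Thus all the forms $\omega_u$ can be computed without knowing equations for the
  cover.

  For instance, let $p$ be odd, let $G$ be the Heisenberg group of order $p^3$ and
  exponent $p$, and let $a_0=0$ and $a_1=1$ be the finite branch points. Put
  $\partial:=d/dx$, and let $\ell(x):=\sum_{m=1}^{p-1}x^m/m$ be the truncated
  logarithm. The coefficient of $X_0X_1$ in $\Psi(\partial)$ is
  \[
     \sum_{m+n=p-2}\partial^m\Big(\frac1x\,\partial^n\frac1{x-1}\Big)
       =-\frac1{x^p}\,\ell\Big(\frac{x}{x-1}\Big)=-\frac{\ell(x)}{x^p(x-1)^p}.
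  \]
  So the breaks are $p/(p-1)$ and $\psi^{-1}(2r)=(p+1)/(p-1)$, and the second
  carries the form
  \[
       \omega_{2r}=\frac{\ell(x)^{1/p}\,dx}{x(x-1)}\otimes[X_0,X_1].
  \]
\end{exa}

\begin{rem} \label{counter}
  Theorem \ref{thm2} does not hold without a hypothesis. Let $d\geq3$ and $p$ odd.
  Let $G$ be extraspecial of order $p^5$ and exponent $p$, with standard
  generators satisfying $[\sigma_1,\sigma_2]=[\sigma_3,\sigma_4]=c$. Give
  $\sigma_1,\sigma_2,\sigma_3$ the weight $r$, give $\sigma_4$ a weight $u<r$, and
  give $c$ the weight $2r$. The classes $X_3$ and $X_4$ commute in $\g$, so
  \[
     \omega=X_1\dlog x_1+X_2\dlog(1-x_1)+X_3\dlog x_2+X_4\,dx_3
  \]
  defines a ramification datum.

  Suppose it is realized, and let $\chi_i$ be the characters dual to the
  $\sigma_i$. Then $\chi_1\cup\chi_2+\chi_3\cup\chi_4=0$ in Galois cohomology, and so
  $\chi_1\cup\chi_3\cup\chi_4=0$. The $\chi_i$ are fierce, hence Kummer characters of
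  elements as in Lemma \ref{kummer} (\cite{Hy}, Lemma 2.16). Up to a constant, the
  leading term of the triple symbol is therefore $h\dlog x_1\wedge\dlog x_2$ with
  $dh=dx_3$. This form is not closed, so the symbol is nonzero by the computation
  of the graded pieces of Galois cohomology in \cite{BK}. This is a contradiction.
\end{rem}

Theorems \ref{thm1} and \ref{thm2} are proved in the remaining sections. In Section
\ref{frames} we compute $\rho_\delta$ under the assumption that the
$(\varphi,\Gamma)$-module of $\rho$ has a basis of a certain size. In Section
\ref{exist} we show that this holds whenever $\rho$ is bounded. Section \ref{real}
constructs the extensions.

\section{Frames} \label{frames}

\subsection{}

Let $R=\FF_p\oplus I$ be a filtered algebra. Fix a basis of $R$ which contains $1$
and a basis of each $R_u$. Let $E'$ be a valued extension of $C^\flat$, with residue
field $\bar E'$. Expand $a\in E'\otimes R$ in this basis, $a=\sum_ea_e\,e$, and put
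\[
      V(a):=\min_e\,\big(v(a_e)+w(e)\big).
\]
Then $V(ab)\geq V(a)+V(b)$. If $V(a)\geq s$, put
\[
      [a]_s:=\sum_e\overline{a_e\,t^{w(e)-s}}\cdot\gr(e)\ \in\ \bar E'\otimes\gr R.
\]
We have $[ab]_{s+s'}=[a]_s[b]_{s'}$. None of this depends on the basis.

\begin{lem} \label{frob}
  Suppose $V(a)\geq s$ and $V(\varphi a)\geq s$. Then $[a]_s$ vanishes in degrees
  $>s$, and $[\varphi a]_s$ vanishes in degrees $<s$. In degree $s$ we have
  $[\varphi a]_s=\varphi[a]_s$.
\end{lem}

\begin{proof}
Both $v(a_e)$ and $p\,v(a_e)$ are at least $s-w(e)$. If $w(e)>s$, the first
inequality is therefore strict. If $w(e)<s$, the second one is. The last claim is
clear.
\end{proof}

Let $\rho:\Pi\to1+I$ be a homomorphism. Consider $f\in1+E^\sep\otimes I$ such that
\begin{equation} \label{Hinv}
      \rho(g)\,g(f)=f\qquad\text{for all $g\in H$.}
\end{equation}
Put
\[
     P:=f^{-1}\varphi(f),\qquad A_g:=f^{-1}\rho(g)\,g(f)\quad(g\in\Pi).
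\]
These elements lie in $1+E\otimes I$, and $A_g$ depends only on the image of $g$ in
$\Gamma$. They satisfy
\begin{equation} \label{phigamma}
     A_{\gamma\gamma'}=A_\gamma\,\gamma(A_{\gamma'}),\qquad
     A_\gamma\,\gamma(P)=P\,\varphi(A_\gamma).
\end{equation}

\begin{defn}
  We call $f$ a \emph{frame} of $\rho$ if \eqref{Hinv} holds, $V(P)\geq0$, and
  $V(A_\gamma-1)\geq r$ for all $\gamma\in\Gamma$.
\end{defn}

By \eqref{phigamma} and continuity, it suffices to check the last condition on
$\gamma_1,\ldots,\gamma_d$.

\begin{lem} \label{framelem}
  Let $f$ be a frame and $j\geq0$.
  \begin{enumerate}
  \item[(i)] We have $V(f-1)>0$.
  \item[(ii)] For $\gamma\in\Gamma^{p^j}$ we have $V(A_\gamma-1)\geq p^jr$, and
    $\gamma\mapsto[A_\gamma-1]_{p^jr}$ is a homomorphism. Let
    $\alpha_i^{(j)}\in\kappa\otimes\gr R$ be its value at $\gamma_i^{p^j}$.
  \item[(iii)] The operators $\nabla_i:=\theta_i+\alpha_i^{(0)}$ on
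    $\kappa\otimes\gr R$ commute, and $\alpha_i^{(j)}=\nabla_i^{p^j}(1)$.
  \item[(iv)] Put $\bar P:=[P]_0$ and $\beta_i:=\theta_i(\bar P)\bar P^{-1}$. Then
    $\alpha^{(j)}_{i,u}=0$ for $u>p^jr$, and
    \[
      \beta_{i,u}=\begin{cases}
          -\alpha^{(j)}_{i,u}, & u<p^jr,\\[2pt]
          \varphi(\alpha^{(j)}_{i,u})-\alpha^{(j)}_{i,u}, & u=p^jr.
      \end{cases}
    \]
  \end{enumerate}
\end{lem}

\begin{proof}
We have $\varphi(f)-f=f(P-1)$. The coefficient of $e$ on the right involves only
coefficients of $f$ of weight $<w(e)$. By induction on the weight we get
$v(f_e^p-f_e)\geq-w(e)$, and so $v(f_e)\geq-w(e)/p$. This proves (i).

Define $T_\gamma(m):=A_\gamma\,\gamma(m)$ for $m\in E\otimes R$. This is an action of
$\Gamma$, and $T_\gamma-1$ raises $V$ by at least $r$. In characteristic $p$,
\[
     A_{\gamma^{p^j}}-1=(T_\gamma-1)^{p^j}(1).
\]
This gives the estimate in (ii). Additivity follows from the cocycle relation, since
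$\Gamma$ acts trivially on leading terms. If $V(m)\geq s$, then \eqref{gammaeq} gives
$[(T_{\gamma_i}-1)m]_{s+r}=\nabla_i[m]_s$. This proves (iii).

For (iv), let $\gamma:=\gamma_i^{p^j}$ and $s:=p^jr$. By \eqref{phigamma},
\[
    (A_\gamma-1)\,\gamma(P)+(\gamma(P)-P)=P\,\varphi(A_\gamma-1).
\]
Hence $V(\varphi(A_\gamma-1))\geq s$. Put $n:=[\varphi(A_\gamma-1)]_s$. Taking leading
terms, we find
\[
    \alpha_i^{(j)}+\beta_i=\bar P\,n\,\bar P^{-1}.
\]
By Lemma \ref{frob}, $n$ vanishes in degrees $<s$. So the right hand side agrees
with $n$ in degrees $\leq s$. The same lemma now gives all of (iv).
\end{proof}

\subsection{}

The next proposition is the main computation.

\begin{prop} \label{monodromy}
  Let $f$ be a frame of $\rho$. Let $\delta>0$, let $j\geq0$ be minimal with
  $\delta-j\leq r$, and put $u:=\psi(\delta)$. Then $\rho_\delta$ takes values in
  $1+R_u$, and the induced map to $\gr_uR$ is
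  \[
      \AS\Big((-1)^j\sum_i\varphi^{-j}\big(\alpha^{(j)}_{i,u}\big)\dlog x_i\Big).
  \]
\end{prop}

\begin{proof}
We may divide by $R_{u+}$ and assume $R_{u+}=0$. Then $R_u=\gr_uR$ is killed by $I$
on both sides. An element $a$ with $V(a)\geq u$ has integral coefficients, and its
reduction is the component of degree $u$ of $[a]_u$.

\emph{Step 1: the tilt of $\iota_\delta$.} Choose elements $\xi_{i,n}\in\MM$ with
\[
    \xi_{i,0}=\pi_\delta z_i,\qquad(1+\xi_{i,n+1})^p=1+\xi_{i,n}.
\]
As long as $v(\xi_{i,n})>r$, we take the root given by the binomial series. Then
$\xi_{i,n+1}\in M$ and $\xi_{i,n+1}\approx\xi_{i,n}/p$. By \eqref{pieq},
\[
     \xi_{i,j}\in M,\qquad\xi_{i,j}\approx(-1)^j\pi_{\delta-j}\,z_i.
\]
We choose the extension $\iota$ of $\iota_\delta$ to $\CC$ so that
$\iota(x_i^{1/p^n})=x_i^{1/p^n}(1+\xi_{i,n})$. On the tilt we have
$\iota(x_i)=x_i(1+y_i)$, with $y_i^\sharp=\lim_n\xi_{i,n}^{p^n}$.

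If $v(\xi_{i,n})<r$, then $\xi_{i,n+1}^p\approx\xi_{i,n}$. If $\delta-j=r$, the
residue $s_i$ of $\xi_{i,j+1}/\pi_{1/(p-1)}$ satisfies
\[
      s_i^p-s_i=(-1)^jz_i.
\]
It follows that $v(y_i)=u$, and that the leading coefficient of $y_i$ is
\begin{equation} \label{yeq}
   \bar y_i=\begin{cases}(-1)^jz_i^{p^j}, & u<p^jr,\\[2pt]
                         s_i^{p^{j+1}}, & u=p^jr.\end{cases}
\end{equation}

Let $g\in\Pi_M$, and let $\gamma=\prod\gamma_i^{c_i}$ be the image of $g'$ in
$\Gamma$. Since $g$ fixes $\CC$, it multiplies $1+\xi_{i,n}$ by $\zeta_{p^n}^{c_i}$.
Taking $n=j$ shows that $c_i=p^jm_i$ with $m_i\in\ZZ_p$. If $u=p^jr$, taking $n=j+1$
shows that $g(s_i)=s_i+m_i$.

\emph{Step 2: comparison of $f$ and $\iota(f)$.} Put
$U:=\iota(f)f^{-1}\in1+\MM^\flat\otimes I$. Then
\[
      \varphi(U)=UW,\qquad W:=f\,\iota(P)P^{-1}f^{-1}.
\]
By Lemma \ref{taylor} and Lemma \ref{framelem} (i), we have $V(W-1)\geq u$ and
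$[W-1]_u=\sum\bar y_i\beta_i$. So $W$ is integral, with reduction
$1+\sum\bar y_i\beta_{i,u}$. The coefficients of $U$ solve successive
Artin--Schreier equations with integral right hand sides. Hence $U$ is integral too.

Choose $\eta$, with coefficients in the residue field of $\MM$ and values in $R_u$,
such that
\[
       \varphi(\eta)-\eta=\sum_i\bar y_i\,\beta_{i,u}.
\]
Then $\bar U(1+\eta)^{-1}$ is fixed by $\varphi$. So $\bar U=U_0+\eta$ with
$U_0\in1+I$.

Since $g$ fixes $f$ and $g\iota=\iota g'$, we have
\[
      \rho_\delta(g)\,g(U)=U\cdot f\,\iota(A_\gamma)f^{-1}.
\]
By Lemma \ref{framelem} (ii), $f\,\iota(A_\gamma)f^{-1}$ is integral with reduction
$1+\epsilon$. Here $\epsilon=0$ if $u<p^jr$, and $\epsilon=\sum m_i\alpha^{(j)}_{i,u}$
if $u=p^jr$. Reducing the last display, we obtain
\begin{equation} \label{rhoeq}
      \rho_\delta(g)=1+\eta-g\eta+\epsilon.
\end{equation}
In particular $\rho_\delta(g)\in1+R_u$.

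\emph{Step 3: the character.} Write $a_i:=\alpha^{(j)}_{i,u}$. Put
\[
    \eta':=-\eta\quad(u<p^jr),\qquad
    \eta':=-\eta+\sum_is_i^{p^j}a_i\quad(u=p^jr).
\]
In both cases \eqref{rhoeq} reads $\rho_\delta(g)=1+g\eta'-\eta'$. We claim that
\[
       \varphi(\eta')-\eta'=(-1)^j\sum_iz_i^{p^j}a_i.
\]
For $u<p^jr$ this follows from \eqref{yeq} and $\beta_{i,u}=-a_i$. For $u=p^jr$,
Lemma \ref{framelem} (iv) shows that the left hand side is
\[
   \sum_i\Big(-s_i^{p^{j+1}}(\varphi a_i-a_i)+s_i^{p^{j+1}}\varphi a_i
       -s_i^{p^j}a_i\Big)=\sum_i(s_i^p-s_i)^{p^j}a_i,
\]
which proves the claim. Replacing $\eta'$ by $\varphi^{-j}(\eta')$ does not change
$g\eta'-\eta'$. The proposition follows.
\end{proof}

\section{Existence of frames} \label{exist}

We construct frames by induction on the dimension of $R$. The step takes two
different forms. Below the weight $r$, every lifting problem can be solved on the
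tilted side, by Hensel's lemma. From the weight $r$ on, a lift may fail to exist.
But if it exists, the action of $\Gamma$ forces it to have a frame.

\subsection{}

Let $c\in I$ be a nonzero element of maximal weight $u$. Then $cI=Ic=0$, and
$\bar R:=R/\FF_pc$ is a filtered algebra. We take a basis of $R$ containing $c$. It
gives a linear section of $R\to\bar R$ which preserves $V$ and commutes with
$\varphi$. Lifts by this section are marked with a tilde.

\begin{lem} \label{lift}
  Let $\bar\rho:\Pi\to1+\bar I$ have a frame.
  \begin{enumerate}
  \item[(i)] If $u<r$, then $\bar\rho$ has a lift $\Pi\to1+I$ which has a frame.
  \item[(ii)] If $u\geq r$, then every lift of $\bar\rho$ has a frame.
  \end{enumerate}
\end{lem}

\begin{proof}
Let $\bar f$ be a frame of $\bar\rho$, and let $\tilde P$ and $\tilde A_\gamma$ be the
lifts of its matrices. By \eqref{phigamma}, $V(\varphi(\tilde A_\gamma)-1)\geq r$.
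Therefore
\begin{equation} \label{defect}
   \tilde P\,\varphi(\tilde A_\gamma)-\tilde A_\gamma\,\gamma(\tilde P)
     =e_\gamma\,c,\qquad e_\gamma\in E,\quad v(e_\gamma)\geq r-u.
\end{equation}

(i) Here $v(e_\gamma)>0$. So $b_\gamma-b_\gamma^p=e_\gamma$ has a unique solution in
the maximal ideal of $\OO_E$, and $v(b_\gamma)\geq r-u$. Thus
$A_\gamma:=\tilde A_\gamma+b_\gamma c$ is the unique lift with
\[
     V(A_\gamma-1)\geq r,\qquad
     A_\gamma\,\gamma(\tilde P)=\tilde P\,\varphi(A_\gamma).
\]
It is continuous in $\gamma$, and by uniqueness it is a cocycle. By solving one
Artin--Schreier equation, lift $\bar f$ to $f$ with $\varphi(f)=f\tilde P$. Then
$\rho(g):=fA_g\,g(f)^{-1}$ is fixed by $\varphi$, so it lies in $1+I$. By the cocycle
relation $\rho$ is a homomorphism. It lifts $\bar\rho$, and $f$ is a frame.

(ii) Let $\rho$ be a lift. Since $H^1(H,E^\sep)=0$, we can lift $\bar f$ to an $f$
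satisfying \eqref{Hinv}. Write $P=\tilde P+hc$ and
$A_{\gamma_i}=\tilde A_{\gamma_i}+a_ic$, with $h,a_i\in E$. Then \eqref{phigamma} and
\eqref{defect} give
\begin{equation} \label{key}
      (\gamma_ih-h)-(a_i^p-a_i)=e_{\gamma_i}.
\end{equation}
Replacing $f$ by $f+bc$, with $b\in E$, replaces $h$ by $h+b^p-b$. By Lemma
\ref{reduce} we may assume that $v(h)\geq-u$, or else that $v(h)<-u$ and the leading
coefficient $\bar h$ is not a $p$th power.

In the second case choose $i$ with $\theta_i\bar h\neq0$. By \eqref{gammaeq}, the
element $\gamma_ih-h$ has valuation $r+v(h)<r-u\leq0$ and leading coefficient
$\theta_i\bar h$. By \eqref{key} the same holds for $a_i^p-a_i$. As this valuation is
negative, $\theta_i\bar h$ is a $p$th power. But then
\[
      \theta_i\bar h=\theta_i^{p-1}(\theta_i\bar h)=0,
\]
a contradiction.

So $v(h)\geq-u$, which means $V(P)\geq0$. Now \eqref{key} gives
$v(a_i^p-a_i)\geq r-u$. Since $r-u\leq0$, we get $v(a_i)\geq r-u$. Thus
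$V(A_{\gamma_i}-1)\geq r$.
\end{proof}

\begin{prop} \label{bounded}
  Suppose that $\rho:\Pi\to1+I$ is bounded, that is, $\rho_\delta$ takes values in
  $1+R_\delta$ for all $\delta\leq r$. Then $\rho$ has a frame.
\end{prop}

\begin{proof}
We use induction on $\dim R$, the case $R=\FF_p$ being trivial. With $c$ and $u$ as
above, $\bar\rho$ has a frame. If $u\geq r$, we are done by Lemma \ref{lift} (ii).

Let $u<r$, and let $\rho'$ be a lift of $\bar\rho$ with a frame $f'$. Then
$\rho=\rho'+\chi c$ for a character $\chi:\Pi\to\FF_p$. By Proposition
\ref{monodromy}, $\rho'$ is bounded. So
\begin{equation} \label{chieq}
       \chi_\delta=0\qquad\text{for $u<\delta\leq r$.}
\end{equation}
Let $R(s)$ be the algebra $\FF_p[c]/(c^2)$ with $w(c)=s$. It suffices to find a frame
$1+yc$ of $1+\chi c$ in $R(u)$, because then $f'+yc$ is a frame of $\rho$.

By Lemma \ref{lift} (ii) there is a frame $1+yc$ in $R(r)$. Put $h:=y^p-y$ and
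$a_g:=\chi(g)+gy-y$. Then $v(h)\geq-r$ and $v(a_g)\geq0$. Since $\chi_r=0$,
Proposition \ref{monodromy} shows that $v(a_g)>0$ for all $g$.

By Lemma \ref{reduce} we can change $y$ by an element of $E$ of valuation $\geq-r/p$,
so that $v(h)\geq-u$ or the leading coefficient $\bar h$ is not a $p$th power. This
preserves the inequalities $v(h)\geq-r$ and $v(a_g)>0$. From $a_g^p-a_g=gh-h$ we now
get
\[
      v(a_g)=v(gh-h)\geq r+v(h).
\]
Hence $1+yc$ is a frame in $R(s)$ for every positive $s\geq-v(h)$.

Suppose that $s:=-v(h)>u$. Proposition \ref{monodromy} and Lemma \ref{framelem} (iv)
show that $\chi_s=0$ would force $\beta_{i,s}=\theta_i(\bar h)\,c$ to vanish for all
$i$. Since $\bar h$ is not a $p$th power, $\chi_s\neq0$. This contradicts
\eqref{chieq}. So $v(h)\geq-u$, and $1+yc$ is a frame in $R(u)$.
\end{proof}

\subsection{}

\begin{proof}[Proof of Theorem \ref{thm1}]
Take $R:=\FF_p[G]$. By Proposition \ref{bounded}, $\rho$ has a frame. By Proposition
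\ref{monodromy} and \eqref{jennings}, $\rho_\delta$ takes values in $G_u$. The induced
map is $\AS(\omega_u)$, where
\begin{equation} \label{omegaeq}
      \varphi^j(\omega_u(\theta_i))=(-1)^j\alpha^{(j)}_{i,u}
\end{equation}
and $j\geq0$ is minimal with $u\leq p^jr$. As this map has values in
$\g_u\subset\gr_uR$, so does $\omega_u$. This proves (i).

By Lemma \ref{framelem} (iv), $\alpha_i^{(0)}$ has no component of degree $>r$. So
\eqref{omegaeq} gives $\alpha_i^{(0)}=\omega(\rho)(\theta_i)$. Hence $\omega(\rho)$ is
defined over $\kappa$, and $d+\omega(\rho)$ is integrable by Lemma \ref{framelem}
(iii). Since $\theta_i^p=\theta_i$, we have $\Psi(\theta_i)=\nabla_i^p-\nabla_i$.
Raise this operator to the power $p^{j-1}$ and apply it to $1$. The result is
\begin{equation} \label{psieq}
     \Psi(\theta_i)^{p^{j-1}}=\alpha_i^{(j)}-\alpha_i^{(j-1)}\qquad(j\geq1).
\end{equation}

Take $j=1$ and use Lemma \ref{framelem} (iv). In a degree $u<r$, both terms on the
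right equal $-\beta_{i,u}$. So $\Psi(\theta_i)_u=0$. In degree $r$ we have
\[
    \alpha^{(1)}_{i,r}=-\beta_{i,r}=\alpha^{(0)}_{i,r}-\varphi(\alpha^{(0)}_{i,r}),
\]
so $\Psi(\theta_i)_r=-\varphi(\omega_r(\theta_i))$. This is (ii) for $D=\theta_i$.

For $u>p^{j-1}r$ we have $\alpha^{(j-1)}_{i,u}=0$. Hence \eqref{omegaeq} and
\eqref{psieq} give (iii) for $D=\theta_i$. The case of a general $D$ follows, because
$\Psi$ is $p$-linear and its values commute.
\end{proof}

\section{Construction of extensions} \label{real}

It remains to prove Theorem \ref{thm2}. As in \cite{We}, \S6, we first find a lift
with small ramification and then correct its differential form by a character of
order $p$. Lemma \ref{lift} (i) takes the place of the minimal lift constructed in
\cite{We}, \S7.

\subsection{}

Let $\omega$ be admissible. We construct $\rho$ by induction on $|G|$. Let $c\neq1$
be an element of $G$ of maximal weight $u$. It is central of order $p$. Its class
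$X\in\g_u$ is central, and $X^{[p]}=0$. Give $\bar G:=G/\gen{c}$ the quotient
filtration; its Lie algebra is $\g/\FF_pX$. By induction there is a bounded
$\bar\rho:\Pi\to\bar G$ such that $\omega(\bar\rho)$ is the image of $\omega$.

\begin{lem}
  The homomorphism $\bar\rho$ has a bounded lift $\rho':\Pi\to G$.
\end{lem}

\begin{proof}
Suppose $u<r$. Put $R:=\FF_p[G]/\FF_p[G]_{u+}$ and $\bar R:=R/\FF_p(c-1)$. By
\eqref{jennings}, $G$ embeds into $R^\times$ and $G\cap(1+R_s)=G_s$ for all $s>0$. The
composite $\Pi\to\bar G\to\bar R^\times$ is bounded, so it has a frame. By Lemma
\ref{lift} (i) it has a lift $\rho':\Pi\to R^\times$ with a frame. Since
$1+\FF_p(c-1)=\gen{c}$ in $R$, this lift takes values in $G$ and lifts $\bar\rho$. It
is bounded by Proposition \ref{monodromy}.

Suppose $u\geq r$, so that we are in Case (a) or (b). As $c\in G_r$, every lift of
$\bar\rho$ is bounded, and we only need one lift. In Case (a), $\KK$ is a finite
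extension of the completion of $C(x_1)$. So $\Pi$ is a closed subgroup of the
absolute Galois group of $C(x_1)$, and $H^2(\Pi,\FF_p)=0$ by Tsen's theorem. In Case
(b), the group $H^1(\Pi,\QQ_p/\ZZ_p)$ is divisible by Kummer theory, since $\KK$
contains all roots of unity. So the map from the character group of $\bar G$ to it
extends to the character group of $G$. In both cases a lift exists.
\end{proof}

If $u>r$, then $\omega(\rho')=\omega$ and we take $\rho:=\rho'$.

If $u\leq r$, then $\omega-\omega(\rho')=\eta\otimes X$ with $\eta\in\Omega^1_\kappa$.
Both forms are admissible, the second by Theorem \ref{thm1}. As $X$ is central,
integrability gives $d\eta=0$. As $X^{[p]}=0$, the two $p$-curvatures differ by
\[
     \big(D^{p-1}(\eta(D))-\eta(D^p)\big)\,X=-(\Car\eta)(D)^p\,X,
\]
by \eqref{cartier}. So $\Car\eta=0$ if $u<r$, and $\Car\eta=\eta$ if $u=r$. By
Cartier's theorem, $\eta$ is exact in the first case and logarithmic in the second.
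Lemma \ref{kummer} provides a character $\chi$ with $\chi_u=\AS(\eta)$ and
$\chi_\delta=0$ for $\delta>u$. Then $\rho:=\rho'\cdot c^{\chi}$ is bounded, and
$\omega(\rho)=\omega$. This proves the first assertion of Theorem \ref{thm2}.

\subsection{}

Finally, suppose that the $\gen{\omega_u}$ with $u\leq r$ generate $\g$. Let
$G'\subset G$ be the subgroup generated by the images of the $\rho_\delta$,
$\delta\leq r$. Its graded Lie algebra for the induced filtration contains all these
$\gen{\omega_u}$. Hence $G'=G$, and $\rho$ is surjective.

So $\rho$ comes from a $G$-extension $L/K'$, where $K'/K$ is finite and constant. By
Epp's theorem we may assume $e_{L/K'}=1$. The embedding $\iota_\delta$ is congruent
to the inclusion $\KK\subset\CC\subset M$, so every unramified extension splits along
it. As $G'=G$, the extension $L/K'$ has no nontrivial unramified subextension.
Therefore it is fierce.

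By Corollary \ref{filcor} and minimality, the canonical filtration
$(G_u^{\rm can})$ of $L/K'$ satisfies $G_u^{\rm can}\subset G_u$. The induced map of
restricted Lie algebras has all the $\gen{\omega_u}$, $u\leq r$, in its image. It is
therefore surjective, which means $G_u=G_u^{\rm can}G_{u+}$ for all $u$. By
descending induction the two filtrations agree. So the given datum is the
ramification datum of $L/K'$, and Theorem \ref{thm2} is proved. \qed

\end{document}
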